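\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ex}[thm]{Example}
\newtheorem{de}[thm]{Definition}
\newtheorem{re}[thm]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\Eo}{\mathring{E}}

\begin{document}
\title[Orthogonal exponentials for self-affine measures]{A short proof of the sharp bound on orthogonal exponentials for planar self-affine measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Self-affine measure, Orthogonal exponentials, Mask polynomial, Non-spectral measure.}
\subjclass[2020]{Primary 28A80; Secondary 42C05.}

\begin{abstract}
Let $\mu_{M,D}$ be the self-affine measure of an expanding matrix $M\in M_2(\Z)$ and a finite set $D\subset\Z^2$. Suppose that the mask polynomial of $D$ has zeros, that they all lie in $p^{-1}\Z^2$, and that $\det(M)$ is prime to $p$. Liu, Dong and Li proved that $L^2(\mu_{M,D})$ has at most $p^2$ mutually orthogonal exponentials, and that this is sharp for prime $p$. We give a short, self-contained proof, valid in every dimension. It also shows that, in the plane and for every prime $p$, the maximal number is either $p$ or $p^2$.
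\end{abstract}

\maketitle

\section{Introduction}

Let $M\in M_n(\Z)$ be expanding, so that its eigenvalues lie outside the closed unit disc, and let $D\subset\Z^n$ be finite and nonempty. By \cite{H}, exactly one compactly supported probability measure $\mu=\mu_{M,D}$ satisfies
\begin{equation}\label{eq:mu}
\mu=\frac1{\#D}\sum_{d\in D}\mu\circ\phi_d^{-1},\qquad \phi_d(x)=M^{-1}(x+d).
\end{equation}
It is called the \emph{self-affine measure} of the pair $(M,D)$.

We say that $\Lambda\subset\R^n$ is \emph{orthogonal} for $\mu$ if the functions $e^{2\pi i\langle\lambda,x\rangle}$, $\lambda\in\Lambda$, are pairwise orthogonal in $L^2(\mu)$. If some such family is a basis, $\mu$ is \emph{spectral}. This notion goes back to Fuglede \cite{F}, and Jorgensen and Pedersen \cite{JP} found that fractal measures can be spectral. At the other extreme are measures whose orthogonal sets are all finite. Dutkay and Jorgensen \cite{DJ} gave a criterion for this, and Li \cite{L} found the exact bound $3$ for the planar Sierpinski digit set and triangular matrices with determinant prime to $3$. Liu, Dong and Li \cite{LDL} then obtained a sharp bound for a general class of planar measures. Their work was continued in \cite{CL,LW}; for the question of finiteness under weaker hypotheses, see \cite{WT}. Our purpose is to simplify the proof of the theorem of \cite{LDL}.

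For an integer $p\geq2$, consider the group of order $p^n$ and the set of its nonzero elements,
\[
E_p^n:=p^{-1}\Z^n/\Z^n,\qquad \Eo_p^n:=E_p^n\setminus\{0\}.
\]
The \emph{mask polynomial} $m_D(x)=\frac1{\#D}\sum_{d\in D}e^{2\pi i\langle d,x\rangle}$ is a function on $\R^n/\Z^n$. We write $\ZZ_D\subset\R^n/\Z^n$ for its zero set, and assume that
\begin{equation}\label{eq:hyp}
\emptyset\neq\ZZ_D\subset\Eo_p^n.
\end{equation}
Let $\mathfrak M_p$ be the set of expanding $M\in M_n(\Z)$ with $\gcd(\det(M),p)=1$. The case $n=2$ of the following statement is \cite[Theorem 1.1]{LDL}.

\begin{thm}\label{th:main}
Let $p\geq2$ and let $D$ satisfy \eqref{eq:hyp}. For every $M\in\mathfrak M_p$, the space $L^2(\mu_{M,D})$ contains at most $p^n$ mutually orthogonal exponentials. If $p$ is prime, there is an $M\in\mathfrak M_p$, independent of $D$, for which it contains $p^n$ of them.
\end{thm}

To describe which matrices attain the bound, we use the following notation.

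\begin{de}
Let $n^*(\mu)$ be the supremum of $\#\Lambda$ over all sets $\Lambda$ that are orthogonal for $\mu$. For $M\in\mathfrak M_p$ with transpose $M^*$, put
\begin{equation}\label{eq:S}
S=S(M,D):=\bigcup_{j=1}^{p^n-1}M^{*j}\ZZ_D\subset E_p^n.
\end{equation}
\end{de}

\begin{thm}\label{th:gap}
Let $D$ satisfy \eqref{eq:hyp}, let $M\in\mathfrak M_p$, and let $q$ be the least prime factor of $p$.
\begin{enumerate}
\item[(i)] If $S=\Eo_p^n$, then $n^*(\mu_{M,D})=p^n$.
\item[(ii)] If $S\neq\Eo_p^n$, then $q\leq n^*(\mu_{M,D})\leq p^n/q$.
\end{enumerate}
\end{thm}

For $n=2$ this contains \cite[Theorem 1.3]{LDL}, where the upper bound in (ii) is $\lfloor p^2/2\rfloor$ for $p\neq3$, and $3$ for $p=3$. The next result was proved in \cite[Theorem 1.4]{LDL} for $p=2$ and $p=3$.

\begin{thm}\label{th:prime}
In Theorem \ref{th:gap}, let $n=2$ and let $p$ be any prime. Then
\[
n^*(\mu_{M,D})=\begin{cases}p,&\text{if } S\neq\Eo_p^2,\\ p^2,&\text{if } S=\Eo_p^2.\end{cases}
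\]
\end{thm}

The upper bound $p^n$ is the pigeonhole argument of \cite[Theorem 3.1]{DJ}. The real work in \cite{LDL} is the lower bound, and the obstacle is that the zero set of $\hat\mu$ is not $\Z^n$-periodic. In \cite{LDL} this is overcome by dilating by $\det(M)^{\varphi(p)(p^2-1)}$ and following the resulting cosets with Euler's theorem. The later papers \cite{CL,LW} use the same device. We instead take frequencies in the lattice $p^{-1}M^{*(p^n-1)}\Z^n$, on which the vanishing of $\hat\mu$ \emph{is} periodic. This is read off from the functional equation of $\hat\mu$, and it turns $n^*(\mu)$ into a count in a finite group. Powers of $M^*$ are, of course, the usual tool for building infinite orthogonal sets \cite{JP}.

Our extremal matrix is a Singer cycle \cite{S}, as is the companion matrix used in \cite{LDL}. It is remarked in \cite{LDL} that group theory would shorten the study of its orbits. Indeed, viewing it as multiplication in a finite field removes the need for results on orders of polynomials and matrices.

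Section 2 contains the reduction to a finite group, and Section 3 the proofs of the three theorems. Section 4, which is not needed for these proofs, treats the Sierpinski measures and gives an example for composite $p$.

\section{Preliminaries}

In this section and the next, $D$ satisfies \eqref{eq:hyp} and $M\in\mathfrak M_p$. We write $A=M^*$, $N=p^n-1$, $\mu=\mu_{M,D}$, and $[\xi]$ for the class of $\xi$ modulo $\Z^n$.

Let $\hat\mu(\xi)=\int e^{2\pi i\langle x,\xi\rangle}d\mu(x)$. A set is orthogonal exactly when $\hat\mu$ vanishes at all its nonzero differences. Equation \eqref{eq:mu} gives $\hat\mu(\xi)=m_D(A^{-1}\xi)\,\hat\mu(A^{-1}\xi)$, and so
\begin{equation}\label{eq:fe}
\hat\mu(\xi)=\hat\mu(A^{-k}\xi)\prod_{j=1}^k m_D(A^{-j}\xi)\qquad(k\geq1).
\end{equation}
Since $\det(A)$ is a unit modulo $p$, the matrix $A$ acts as an automorphism of $E_p^n$. It permutes the $N$ nonzero elements in cycles of length at most $N$. Hence
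\begin{equation}\label{eq:orb}
A^j\ZZ_D\subset S\subset\Eo_p^n\qquad\text{for all }j\geq1.
\end{equation}
Call $C\subset E_p^n$ a \emph{clique} if $c-c'\in S$ for all distinct $c,c'\in C$.

\begin{pro}\label{pr:clique}
The number $n^*(\mu)$ is the largest cardinality of a clique.
\end{pro}

\begin{proof}
Suppose that $\hat\mu(\xi)=0$. As $k\to\infty$ we have $\hat\mu(A^{-k}\xi)\to\hat\mu(0)=1$, so \eqref{eq:fe} gives $m_D(A^{-j}\xi)=0$ for some $j\geq1$. By \eqref{eq:orb}, $[\xi]\in S$, and in particular $[\xi]\neq0$. Thus an orthogonal set, translated so as to contain $0$, is mapped injectively onto a clique by $\lambda\mapsto[\lambda]$.

Conversely, let $C$ be a clique. Since $A^N$ maps $E_p^n$ onto itself, we may represent the elements of $C$ by points of the lattice $A^N(p^{-1}\Z^n)$. Let $\xi$ be the difference of two distinct representatives. Then $[\xi]=A^jz$ for some $z\in\ZZ_D$ and $1\leq j\leq N$. Because $j\leq N$, the point $A^{-j}\xi$ still lies in $p^{-1}\Z^n$. Its class is therefore $z$, as $A^j$ is injective on $E_p^n$. So $m_D(A^{-j}\xi)=0$, and $\hat\mu(\xi)=0$ by \eqref{eq:fe}. The representatives form an orthogonal set.
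\end{proof}

The following lemma is not needed for Theorem \ref{th:main} or Theorem \ref{th:gap}(i). It is the standard Galois conjugation argument, familiar from work on Fuglede's problem in finite groups, where it is also combined with counting along lines (see, e.g., \cite{IMP}).

\begin{lemma}\label{le:gal}
If $\gcd(k,p)=1$, then $kS=S$.
\end{lemma}

\begin{proof}
Let $[v/p]\in\ZZ_D$ with $v\in\Z^n$. The Laurent polynomial $\sum_{d\in D}t^{\langle d,v\rangle}$ has integer coefficients and vanishes at $\zeta=e^{2\pi i/p}$. By irreducibility of the $p$-th cyclotomic polynomial it vanishes at $\zeta^k$, that is, $[kv/p]\in\ZZ_D$. Multiplication by $k$ commutes with $A$ and permutes $E_p^n$, so $kS=S$.
\end{proof}

\section{The proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{th:gap}]
We apply Proposition \ref{pr:clique}.

(i) If $S=\Eo_p^n$, the whole group $E_p^n$ is a clique.

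(ii) Every integer $k$ with $0<|k|<q$ is prime to $p$. Choose $s\in S$ and $\tau\in\Eo_p^n\setminus S$. For these $k$, Lemma \ref{le:gal} gives $ks\in S$ and $k\tau\notin S\cup\{0\}$. The first relation shows that $\{0,s,\dots,(q-1)s\}$ is a clique with $q$ elements. The second shows that, for any clique $C$, the sets $C,\ C+\tau,\ \dots,\ C+(q-1)\tau$ are pairwise disjoint. Hence $q\,\#C\leq p^n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
A clique has at most $p^n$ elements, which gives the upper bound.

Let $p$ be prime, and identify $E_p^n$ with the additive group of the field $\F_{p^n}$. Let $\gamma$ generate the cyclic group $\F_{p^n}^{\times}$. Multiplication by $\gamma$ is an invertible $\F_p$-linear map, so it is induced by an integer matrix $B$ with $p\nmid\det(B)$. For a large integer $k$, the matrix $M=B^*+kpI$ is expanding. It belongs to $\mathfrak M_p$, and $M^*$ still acts as multiplication by $\gamma$. For any $z\in\ZZ_D$, the points $\gamma z,\dots,\gamma^Nz$ exhaust $\Eo_p^n$. So $S=\Eo_p^n$, and Theorem \ref{th:gap}(i) applies.
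\end{proof}

\begin{proof}[Proof of Theorem \ref{th:prime}]
Here $q=p=p^2/q$, so the two bounds in Theorem \ref{th:gap}(ii) coincide.
\end{proof}

\begin{re}
The statements of \cite[Theorems 1.3 and 1.4]{LDL} need only the case $k=-1$ of Lemma \ref{le:gal}, which is complex conjugation. Indeed, the disjointness of $C$ and $C+\tau$ gives the bound $\lfloor p^2/2\rfloor$, and for $p=2,3$ the only units modulo $p$ are $\pm1$.
\end{re}

\section{The Sierpinski measures and an example}

For the Sierpinski digit set, \cite[Corollary 4.1]{LDL} determines $n^*(\mu_{M,D})$ by sorting the $48$ invertible matrices modulo $3$. The list can be replaced by a condition on the trace and the determinant.

\begin{cor}
Let $D=\{(0,0)^t,(1,0)^t,(0,1)^t\}$, and let $M\in M_2(\Z)$ be expanding with $3\nmid\det(M)$. Then
\[
n^*(\mu_{M,D})=\begin{cases}9,&\text{if }\det(M)\equiv-1\text{ and }\operatorname{tr}(M)\not\equiv0\pmod3,\\ 3,&\text{otherwise.}\end{cases}
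\]
\end{cor}

\begin{proof}
The set $\ZZ_D=\{\pm[(1/3,2/3)^t]\}$ is one of the four lines through $0$ in $E_3^2\cong\F_3^2$, with $0$ removed. By Theorem \ref{th:prime}, the value is $9$ if $A=M^*$ permutes these lines in a $4$-cycle, and $3$ otherwise. Over $\F_3$ we have $A^2=tA-\delta I$, where $t$ and $\delta$ are the trace and the determinant.

If $t=0$, then $A^2$ is scalar. If $t\neq0$ and $\delta=1$, then $A^3=-tI$ is scalar. In neither case is there a $4$-cycle. If $t\neq0$ and $\delta=-1$, then $x^2-tx-1$ has no root in $\F_3$. So neither $A$ nor $A^2=tA+I$ fixes a line, and the permutation is a $4$-cycle.
\end{proof}

Finally, the bound $p^2$ is also attained for composite $p$, provided that we may choose $D$. For $p=3$, an example of the following kind was given in \cite[Section 4]{LDL}, also as a direct sum of smaller digit sets.

\begin{ex}
For every integer $p\geq2$ there is a finite set $D\subset\Z^2$ with $\ZZ_D=\Eo_p^2$. For this set, $n^*(\mu_{M,D})=p^2$ for all $M\in\mathfrak M_p$.
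\end{ex}

\begin{proof}
We first recall that for each prime $r$ there is a set $F_r$ such that $\ZZ_{F_r}\subset\Eo_r^2$ and $\ZZ_{F_r}$ contains a point $[(1,c)^t/r]$. Digit sets of this type are well known, and we claim no novelty for them. Write $u=e^{2\pi ix_1}$ and $v=e^{2\pi ix_2}$. For $r=2$ take $F_2=\{(0,0)^t,(1,0)^t,(0,1)^t,(-1,-1)^t\}$, as in \cite{LW}. Four unimodular numbers with sum zero form two opposite pairs, which gives $\ZZ_{F_2}=\Eo_2^2$. For $r=2b+1$ take
\[
F_r=\{(j,0)^t:0\leq j\leq b\}\cup\{(j,1)^t:0\leq j<b\}.
\]
Its mask vanishes exactly when $u\neq1$ and $1-u^{b+1}=-v(1-u^b)$. Comparing moduli gives $u^{b+1}=u^{\pm b}$, so the solutions are $u^r=1$, $u\neq1$, $v=u^{b+1}$.

Now let $x\in\Eo_p^2$ have order $l$, and let $r$ be a prime factor of $l$. The zeros of the mask of $(l/r)F_r$ lie in $\Eo_p^2$ and include $[(1,c)^t/l]$, which has order $l$. By Euclid's algorithm, $SL_2(\Z)$ is transitive on the points of order $l$. Since $\ZZ_{gF}=(g^*)^{-1}\ZZ_F$ for $g\in SL_2(\Z)$, we obtain a set $F$ with $x\in\ZZ_F\subset\Eo_p^2$.

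It remains to realize the union of two zero sets $\ZZ_F,\ZZ_{F'}\subset\Eo_p^2$. The matrix
\[
H=\begin{pmatrix}1&p\\ p&1+p^2\end{pmatrix}\in SL_2(\Z)
\]
is congruent to $I$ modulo $p$, so $\ZZ_{H^kF'}=\ZZ_{F'}$. As $\operatorname{tr}(H)>2$, no eigenvalue of $H$ is a root of unity. Hence, for each nonzero $w\in F'-F'$, the vectors $H^kw$ are distinct and eventually avoid $F-F$. For large $k$ the sum $F+H^kF'$ is thus direct. Its mask is $m_F\,m_{H^kF'}$, and its zero set is $\ZZ_F\cup\ZZ_{F'}$. Repeating this step yields $D$ with $\ZZ_D=\Eo_p^2$. The last assertion follows from Theorem \ref{th:gap}(i).
\end{proof}

\end{document}
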